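\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
{\large\bf Sectional Curvature from the Cometric by Completing a Square,\\[.2cm]
with an Application to the Manifolds of Landmarks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Mario's formula, due to Micheli, Michor and Mumford,
which computes the sectional curvature of a Riemannian manifold from the first
and second derivatives of its cometric. The earlier proofs work out the whole
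curvature tensor in dual form and then contract it. Ours compares a Jacobi
field~$J$ with a gradient field~$X$ along a single geodesic, and differentiates
the expansion of $\|J-X\|^2$ twice. We obtain both the invariant and the
coordinate form of the formula, together with the correspondence between their
terms. The formula for the sectional curvature of the manifold of $N$ landmarks
in $D$ dimensions then follows from the chain rule.
\end{abstract}

\section{Introduction}
Many of the Riemannian manifolds used to compare shapes are quotients of a group
of diffeomorphisms~\cite{younes}. On such a quotient it is the inner product of
\emph{covectors}, the cometric, that one can write down. The basic example is the
manifold of landmarks~\cite{joshi}: each entry of its cometric involves at most
two of the points, whereas the entries of its metric generally involve all of
them. One therefore wants to compute curvature without differentiating the metric.

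This was achieved by Micheli, Michor and Mumford~\cite{MMM1}, building on
Micheli's thesis~\cite{micheli}; their result is known as \emph{Mario's formula}.
Their proof raises the four indices in the classical expression for $R_{ijkm}$,
arrives at fourteen terms, regroups these into six blocks, and contracts the
blocks with two covectors. A further index computation gives the curvature of
landmark space. The same authors later found a coordinate-free
proof~\cite[\S2]{MMM2}, which is the simplest one we know of in the literature.
There a dual form of Koszul's formula is applied twice, the second time to a
1-form that is no longer closed. The resulting terms are collected into a
thirteen-term expression for the full curvature tensor, which is then specialized.

In this paper we avoid the full tensor and Koszul's formula altogether. The
numerator of sectional curvature can be read off from the second derivative of
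$\|J\|^2$, where $J$ is a Jacobi field. That squared length is computed with the
metric. But if $X=\grad f$, then
\begin{equation}\label{square}
\|J\|^2=2\,df(J)-\|df\|^2+\|J-X\|^2 .
\end{equation}
On the right, the first term involves no inner product and the second involves
only the cometric. If $J$ starts out equal to $X$, the third vanishes to second
order, so no derivative of the metric enters its second derivative.
Differentiating~\eqref{square} twice is essentially the whole proof.

The ingredients are classical. Equation~\eqref{square} is the Legendre duality
between a quadratic form and its inverse. The Jacobi fields of the maps
$x\mapsto\exp_x(tY)$, and their relation to Bochner's formula, are standard in
optimal transport~\cite[Chapter~14]{villani}. Our Proposition~\ref{pr:main} is a
rearrangement of the known tensorial Bochner formula (see
e.g.~\cite[\S2.1.3]{ARS}), and Lemma~\ref{le:grad} appears in~\cite[\S2.1]{MMM2}
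and, as a formula for the Hessian, in the calculus of~\cite{BGL}. Both are proved
below. Our contribution is the derivation of Mario's formula from~\eqref{square},
which we have not seen elsewhere.

Section~\ref{se:land} recalls the manifolds of landmarks. Section~\ref{se:mario},
which does not depend on it, proves Mario's formula for an arbitrary Riemannian
manifold. Section~\ref{se:curv} deduces the curvature of landmark space.

\section{The Manifolds of Landmarks and their Cometric}\label{se:land}
Let $\mathcal L=\mathcal L^N(\mathbb R^D)$ be the open subset of $\mathbb R^{ND}$
formed by the $N$-tuples $q=(q^1,\dots,q^N)$ of distinct points of $\mathbb R^D$.
Fix a kernel $K:\mathbb R^D\to\mathbb R$ such that:
\par\vspace{.1cm}
\noindent{\bf (K1)} the matrix $\mathbf K=(K^{ab})$, $K^{ab}:=K(q^a-q^b)$, is
positive definite for all $q\in\mathcal L$;
\par\noindent{\bf (K2)} $K(-x)=K(x)$;
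\par\noindent{\bf (K3)} $K$ is of class $C^2$.
\par\vspace{.1cm}
\noindent A covector is an $N$-tuple $\xi=(\xi_1,\dots,\xi_N)$ of elements of
$\mathbb R^D$. With a dot for the Euclidean product, the cometric of exact
landmark matching and the associated raising of indices are
\begin{equation}\label{cometric}
\ip\xi\eta=\sum_{a,b=1}^N K^{ab}\,\xi_a\cdot\eta_b,
\qquad
(\eta^\sharp)^a=\sum_{b=1}^N K^{ab}\,\eta_b .
\end{equation}
We take~\eqref{cometric} as the definition of the Riemannian structure. Its origin
in the action of diffeomorphisms is explained in~\cite[\S2]{MMM1} and is not
needed here.

\section{Sectional Curvature from the Cometric}\label{se:mario}
\subsection{Conventions and standard facts}
Let $(\mathcal M,g)$ be a smooth Riemannian manifold with Levi-Civita
connection~$\nabla$. We write $\ip{\;}{\;}$ and $\|\;\|$ for both the metric and
the cometric. Put $R(X,Y)Z=\nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z$
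and $R(X,Y,Y,X)=\ip{R(X,Y)Y}{X}$. Sectional curvature is the quotient of the
latter by $\|X\|^2\|Y\|^2-\ip XY^2$. Besides the defining properties of~$\nabla$
we use two textbook facts (see e.g.~\cite{lee}).
\par\vspace{.1cm}
\noindent{\bf (a)} The Hessian
$\Hess\varphi(U,V)=\ip{\nabla_U\grad\varphi}{V}=UV\varphi-(\nabla_UV)\varphi$
of a function is symmetric, and
$(\varphi\circ\gamma)''=\Hess\varphi(\dot\gamma,\dot\gamma)$ along a
geodesic~$\gamma$.
\par\vspace{.1cm}
\noindent{\bf (b)} If $\sigma(s,t)$ is a smooth family of geodesics
$t\mapsto\sigma(s,t)$, then $J=\partial_s\sigma$ satisfies
$J'=\nabla_s\partial_t\sigma$ and the Jacobi equation
$J''=-R(J,\partial_t\sigma)\partial_t\sigma$. Primes denote covariant derivatives
in~$t$.

\begin{lemma}\label{le:grad}
If $X$ and $Y$ are gradient fields, then $2\nabla_XY=\grad\ip XY+[X,Y]$.
\end{lemma}
\begin{proof}
By the symmetry of Hessians,
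$Z\ip XY=\ip{\nabla_ZX}{Y}+\ip{\nabla_ZY}{X}=\ip{\nabla_YX+\nabla_XY}{Z}$
for every~$Z$. So $\nabla_XY+\nabla_YX=\grad\ip XY$; now add
$\nabla_XY-\nabla_YX=[X,Y]$.
\end{proof}

\subsection{Proof of Mario's formula}
\begin{proposition}\label{pr:main}
Let $X=\grad f$, let $Y$ be any vector field, and write
$H\varphi:=\Hess\varphi(Y,Y)$. Then
\begin{equation}\label{main}
R(X,Y,Y,X)=\tfrac12H\|X\|^2-X(Hf)+\|\nabla_XY\|^2-\|[X,Y]\|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Fix $p\in\mathcal M$ and a curve $x(s)$ with $x(0)=p$, $\dot x(0)=X_p$. For small
$s,t$ let $\sigma(s,t)=\exp_{x(s)}(tY_{x(s)})$ and $J(t)=\partial_s\sigma(0,t)$.
Then $J(0)=X_p$, and $J'(0)=\nabla_XY$ by~(b). Identity~\eqref{square} holds along
the geodesic $\sigma(0,\cdot)$. At $t=0$ its four terms have the second
derivatives
\begin{align*}
\big(\|J\|^2\big)''&=2\|\nabla_XY\|^2-2R(X,Y,Y,X)
   &&\text{by the Jacobi equation,}\\
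\big(df(J)\big)''&=\partial_s\partial_t^2(f\circ\sigma)=X(Hf)
   &&\text{since }\partial_t^2(f\circ\sigma)(s,0)=(Hf)(x(s))\text{ by (a),}\\
\big(\|df\|^2\big)''&=H\|X\|^2
   &&\text{by (a),}\\
\big(\|J-X\|^2\big)''&=2\|\nabla_XY-\nabla_YX\|^2=2\|[X,Y]\|^2
   &&\text{since }J-X\text{ vanishes at }t=0.
\end{align*}
Substituting these in~\eqref{square} gives~\eqref{main}.
\end{proof}

\begin{notation}
In a chart we use the summation convention and, as in~\cite{MMM1}, set
$g^{us}{}_{,\rho}=\partial_\rho g^{us}$,
$g^{us,r}=g^{\rho r}\partial_\rho g^{us}$ and
$g^{us,rv}=g^{\rho r}g^{\tau v}\partial_\rho\partial_\tau g^{us}$.
We write $\partial_VW$ for the componentwise derivative of a vector field $W$ in
the direction~$V$, and
$\partial^2\varphi(V,W)=V^\rho W^\tau\partial_\rho\partial_\tau\varphi$.
A covector at a point is extended to a \emph{constant} 1-form by keeping its
coefficients fixed; such a form is closed.
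\end{notation}

\begin{theorem}[Mario's formula~\cite{MMM1,MMM2}]\label{th:mario}
{\rm(i)} If $\alpha,\beta$ are closed 1-forms and $X=\alpha^\sharp$,
$Y=\beta^\sharp$, then
\begin{equation}\label{invariant}
\boxed{\begin{aligned}
R(X,Y,Y,X)={}&\Big\{\tfrac12XX\|\beta\|^2+\tfrac12YY\|\alpha\|^2
   -\tfrac12(XY+YX)\ip\alpha\beta\Big\}\\
&+\Big\{\tfrac14\big\|d\ip\alpha\beta\big\|^2
   -\tfrac14\big\langle d\|\alpha\|^2,d\|\beta\|^2\big\rangle\Big\}
   -\tfrac34\big\|[X,Y]\big\|^2 .
\end{aligned}}
\end{equation}
{\rm(ii)} Let $X,Y\in T_p\mathcal M$ be arbitrary. In any chart put
$\alpha=X^\flat$, $\beta=Y^\flat$ and
$\omega_{ur}=\alpha_u\beta_r-\beta_u\alpha_r$. Then
\begin{equation}\label{coordinate}
\boxed{R(X,Y,Y,X)=\omega_{ur}\Big(\tfrac12g^{us,rv}
+\tfrac12g^{us}{}_{,\rho}\,g^{\rho r,v}
-\tfrac18g^{us}{}_{,\rho}\,g^{rv,\rho}
-\tfrac34g^{\lambda u,r}g_{\lambda\mu}\,g^{\mu s,v}\Big)\omega_{sv}.}
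\end{equation}
Call the four summands $R_1,\dots,R_4$. When $\alpha,\beta$ are extended as
constant 1-forms, the three groups of terms in~\eqref{invariant} equal $R_1+R_2$,
$R_3$ and $R_4$, respectively.
\end{theorem}
\begin{proof}
(i) Locally $X$ and $Y$ are gradients; say $\alpha=df$. By Lemma~\ref{le:grad},
$\nabla_YY=\frac12\grad\|\beta\|^2$, so
$H\varphi=YY\varphi-\frac12\ip{d\varphi}{d\|\beta\|^2}$. Since
$Yf=\ip\alpha\beta$, the first three terms of~\eqref{main} are
\begin{align*}
\tfrac12H\|X\|^2&=\tfrac12YY\|\alpha\|^2
   -\tfrac14\big\langle d\|\alpha\|^2,d\|\beta\|^2\big\rangle,\\
-X(Hf)&=\tfrac12XX\|\beta\|^2-XY\ip\alpha\beta,\\
\|\nabla_XY\|^2&=\tfrac14\big\|d\ip\alpha\beta\big\|^2
   +\tfrac12(XY-YX)\ip\alpha\beta+\tfrac14\big\|[X,Y]\big\|^2,
\end{align*}
the last by Lemma~\ref{le:grad} again. Adding them and subtracting $\|[X,Y]\|^2$
gives~\eqref{invariant}.

(ii) It suffices to match the terms for constant $\alpha,\beta$. Contracting the
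first three arrays in~\eqref{coordinate}, without their numerical factors, with
$\xi_u\eta_s\zeta_r\theta_v$ for constant 1-forms $\xi,\eta,\zeta,\theta$ gives
\begin{equation}\label{Ts}
T_1=\partial^2\ip\xi\eta\,(\zeta^\sharp,\theta^\sharp),\qquad
T_2=d\ip\xi\eta\,(\partial_{\theta^\sharp}\zeta^\sharp),\qquad
T_3=\big\langle d\ip\xi\eta,d\ip\zeta\theta\big\rangle .
\end{equation}
Multiplying out $\omega_{ur}\omega_{sv}$, we get $R_1=\frac12\widehat T_1$,
$R_2=\frac12\widehat T_2$ and $R_3=-\frac18\widehat T_3$, where for
$T=T(\xi,\eta,\zeta,\theta)$
\begin{equation}\label{hat}
\widehat T:=T(\alpha,\alpha,\beta,\beta)-T(\alpha,\beta,\beta,\alpha)
-T(\beta,\alpha,\alpha,\beta)+T(\beta,\beta,\alpha,\alpha).
\end{equation}
By the product rule $T_1+T_2=\theta^\sharp\zeta^\sharp\ip\xi\eta$, so $R_1+R_2$ is
the first group in~\eqref{invariant}. The expression for $T_3$ shows that $R_3$ is
the second. Finally
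$\omega_{ur}g^{\lambda u,r}=(\partial_YX-\partial_XY)^\lambda=-[X,Y]^\lambda$, so
$R_4=-\frac34\|[X,Y]\|^2$.
\end{proof}

\begin{remarks}
{\bf 1.} Part~(ii) also holds when the cometric is only $C^2$. Indeed, at $p$
every quantity in it depends only on the 2-jet of $g^{us}$, so we may replace
$g^{us}$ by its Taylor polynomial of degree two, which is smooth and positive
definite near~$p$.

{\bf 2.} The coefficient $-\frac34$ arises as $\frac14-1$. The $\frac14$ comes from
the half bracket in the initial derivative of the Jacobi field, and the $-1$ comes
from the completed square.

{\bf 3.} Let $Y$ run through a local orthonormal frame whose covariant derivatives
vanish at~$p$. Summing~\eqref{main} over the frame gives, at $p$, Bochner's formula
$\operatorname{Ric}(X,X)=\frac12\Delta\|X\|^2-X\Delta f-\|\Hess f\|^2$.
Thus Bochner's and Mario's formulas come from one identity, by two different
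choices of~$Y$.
\end{remarks}

\section{Application to the Manifolds of Landmarks}\label{se:curv}
\subsection{Notation}
Let $\nabla K^{ab}$ and $D^2K^{ab}$ be the Euclidean gradient and Hessian matrix
of $K$ at $q^a-q^b$. By~(K2), $\nabla K^{ba}=-\nabla K^{ab}$. For covectors
$\xi,\eta$ we use the \emph{discrete strain}, the \emph{mixed force} and the
\emph{landmark derivative} of~\cite[\S4.2]{MMM1}:
\begin{align*}
S^{ab}(\xi)&:=(\xi^\sharp)^a-(\xi^\sharp)^b,\\
F_a(\xi,\eta)&:=\tfrac12\sum_b(\xi_a\cdot\eta_b+\eta_a\cdot\xi_b)\,\nabla K^{ab},\\
D^a(\xi,\eta)&:=\sum_b\big(S^{ab}(\xi)\cdot\nabla K^{ab}\big)\,\eta_b .
\end{align*}
Here $F=(F_a)$ is a covector, symmetric in $\xi$ and $\eta$, and $D=(D^a)$ is a
tangent vector. We also set
$(v_1\otimes v_2)^T(\mathbb I_D\otimes M)(w_1\otimes w_2):=(v_1\cdot w_1)\,v_2^TMw_2$,
extended bilinearly.

\begin{lemma}\label{le:der}
For constant 1-forms $\xi,\eta,\zeta,\theta$ on $\mathcal L$,
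\begin{gather*}
d\ip\xi\eta=2F(\xi,\eta),\qquad
\partial_{\xi^\sharp}\eta^\sharp=D(\xi,\eta),\\
\partial^2\ip\xi\eta\,(\zeta^\sharp,\theta^\sharp)
=\sum_{a\ne b}(\xi_a\cdot\eta_b)\;S^{ab}(\zeta)^TD^2K^{ab}\,S^{ab}(\theta).
\end{gather*}
\end{lemma}
\begin{proof}
Since $q^a-q^b$ is linear in $q$, the first and second derivatives of $K^{ab}$ in
directions $v,w$ are $\nabla K^{ab}\cdot(v^a-v^b)$ and
$(v^a-v^b)^TD^2K^{ab}(w^a-w^b)$. Use these to differentiate~\eqref{cometric}. For
the first identity, exchange $a$ and $b$ in the terms that contain~$v^b$.
\end{proof}

\subsection{The sectional curvature of $\mathcal L^N(\mathbb R^D)$}
\begin{theorem}[{\cite[\S4.3]{MMM1}}]\label{th:land}
For all $\alpha,\beta\in T_q^*\mathcal L$ we have
$R(\alpha^\sharp,\beta^\sharp,\beta^\sharp,\alpha^\sharp)=R_1+R_2+R_3+R_4$, where
the four terms of~\eqref{coordinate} are
\begin{align*}
R_1&=\tfrac12\sum_{a\ne b}
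\big(\alpha_a\otimes S^{ab}(\beta)-\beta_a\otimes S^{ab}(\alpha)\big)^T
\big(\mathbb I_D\otimes D^2K^{ab}\big)
\big(\alpha_b\otimes S^{ab}(\beta)-\beta_b\otimes S^{ab}(\alpha)\big),\\
R_2&=\sum_a\Big(D^a(\alpha,\alpha)\cdot F_a(\beta,\beta)
+D^a(\beta,\beta)\cdot F_a(\alpha,\alpha)
-\big(D^a(\alpha,\beta)+D^a(\beta,\alpha)\big)\cdot F_a(\alpha,\beta)\Big),\\
R_3&=\sum_{a,c}K^{ac}\Big(F_a(\alpha,\beta)\cdot F_c(\alpha,\beta)
-F_a(\alpha,\alpha)\cdot F_c(\beta,\beta)\Big),\\
R_4&=-\tfrac34\sum_{a,c}(\mathbf K^{-1})_{ac}
\big(D^a(\alpha,\beta)-D^a(\beta,\alpha)\big)\cdot
\big(D^c(\alpha,\beta)-D^c(\beta,\alpha)\big).
\end{align*}
\end{theorem}
\begin{proof}
Theorem~\ref{th:mario}(ii) applies by (K3) and Remark~1. The last identity of
Lemma~\ref{le:der} gives the form $T_1$ of~\eqref{Ts}, and the four terms of
$\frac12\widehat T_1$ in~\eqref{hat} are the four products obtained by multiplying
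out the stated~$R_1$. The other two identities give
\[
T_2=2\sum_aF_a(\xi,\eta)\cdot D^a(\theta,\zeta),\qquad
T_3=4\big\langle F(\xi,\eta),F(\zeta,\theta)\big\rangle,
\]
so $\frac12\widehat T_2$ and $-\frac18\widehat T_3$ are the stated $R_2$
and~$R_3$. Lastly $[\alpha^\sharp,\beta^\sharp]=D(\alpha,\beta)-D(\beta,\alpha)$
and the metric is given by $\mathbf K^{-1}$, which yields~$R_4$.
\end{proof}

\section{Conclusions}
Mario's formula is the second derivative of a completed square. The Jacobi
equation supplies the curvature, and identity~\eqref{square} exchanges the metric
for the cometric at the cost of one squared bracket. On landmark space, strain,
force and landmark derivative then appear by differentiating~\eqref{cometric}.

The paper~\cite{MMM2} goes beyond the theorems of~\cite{MMM1} in two respects.
It writes out the full curvature tensor, which here is determined only through
polarization of~\eqref{invariant}. It also treats a class of weak Riemannian
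manifolds of infinite dimension. Our argument uses a smooth family of geodesics,
which need not exist in that generality, and we make no claim about that setting.

\begin{thebibliography}{9}
\bibitem{ARS} G.~Aishwarya, L.~Rotem, and Y.~Shenfeld.
Sectional curvature and matrix displacement convexity. arXiv:2509.23399, 2025.
\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{joshi} S.~C. Joshi and M.~I. Miller.
Landmark matching via large deformation diffeomorphisms.
\emph{IEEE Trans. Image Process.}, 9(8):1357--1370, 2000.
\bibitem{lee} J.~M. Lee.
\emph{Riemannian Manifolds: An Introduction to Curvature}. Springer, 1997.
\bibitem{micheli} M.~Micheli.
\emph{The Differential Geometry of Landmark Shape Manifolds: Metrics, Geodesics,
and Curvature}. PhD thesis, Brown University, 2008.
\bibitem{MMM1} M.~Micheli, P.~W. Michor, and D.~Mumford.
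Sectional curvature in terms of the cometric, with applications to the Riemannian
manifolds of landmarks. \emph{SIAM J. Imaging Sci.}, 5(1):394--433, 2012.
arXiv:1009.2637.
\bibitem{MMM2} M.~Micheli, P.~W. Michor, and D.~Mumford.
Sobolev metrics on diffeomorphism groups and the derived geometry of spaces of
submanifolds. \emph{Izv. Math.}, 77(3):541--570, 2013. arXiv:1202.3677.
\bibitem{villani} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\bibitem{younes} L.~Younes. \emph{Shapes and Diffeomorphisms}. Springer, 2010.
\end{thebibliography}
\end{document}
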